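\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathbb{T}^{2}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\tilde{\rho}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{notation}{Notation}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\title{Global weak solutions and non-uniqueness for the two-dimensional Korteweg system with constant viscosity}
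\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the isothermal Navier--Stokes--Korteweg system on the two-dimensional torus, with constant viscosities and with capillarity $\kappa\rho^{\alpha}$, $\alpha\neq-2$. This includes constant capillarity. We prove that every initial datum of finite energy, with density bounded above and away from zero, gives rise to global weak solutions in the energy space. Neither smallness nor a control of the vacuum at later times is assumed. These solutions satisfy the energy equality between any two positive times, but their energy jumps upward at $t=0$.

For a set of data which is dense in $L^{p}\times L^{2}$ and contains data of arbitrarily small energy, we obtain infinitely many global weak solutions satisfying the energy inequality from the initial time on. Uniqueness therefore fails in the energy space in the critical dimension. The proof is a convex integration scheme whose building blocks are holes of small capacity in the density.
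\end{abstract}

\section{Introduction}
\subsection{Presentation of the Korteweg model}

In Korteweg's theory of capillarity, put on a thermodynamic basis by J.~E. Dunn and J. Serrin \cite{DS}, a liquid-vapor interface is a thin layer in which the density varies continuously and stores energy. On the torus $\T=\mathbb{R}^{2}/\mathbb{Z}^{2}$, the density $\rho$ and the velocity $u$ of an isothermal fluid then obey
\begin{equation}\label{NSK}
\begin{cases}
\p_{t}\rho+\dv(\rho u)=0,\\
\p_{t}(\rho u)+\dv(\rho u\otimes u)-\cL u+\n P(\rho)=\dv K,
\end{cases}
\end{equation}
where $\cL u=\mu\D u+(\mu+\lambda)\n\dv u$ and
\begin{equation}\label{K0}
K=\Big(\rho\kappa(\rho)\D\rho+\tfrac12\big(\kappa(\rho)+\rho\kappa'(\rho)\big)|\n\rho|^{2}\Big){\rm Id}-\kappa(\rho)\n\rho\otimes\n\rho .
\end{equation}
Throughout the paper the viscosities are constants with $\mu>0$ and $\nu=2\mu+\lambda>0$. The pressure $P$ is any smooth function on $(0,\infty)$, monotone or not. The capillarity is
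$$\kappa(\rho)=\kappa\rho^{\alpha},\qquad \kappa>0,\qquad\alpha\neq-2 .$$
The case of main interest is $\alpha=0$, for which $\dv K=\kappa\rho\n\D\rho$. We set
$$m=1+\frac{\alpha}{2},\qquad A=A(\rho)=\frac{\sqrt{\kappa}}{|m|}\,\rho^{m},\qquad
M(f,g)=\tfrac12\big(\n f\otimes\n g+\n g\otimes\n f-(\n f\cdot\n g)\,{\rm Id}\big).$$
Then $\dv M(f,f)=\D f\,\n f$, and the computation recalled in the appendix gives
\begin{equation}\label{K1}
K=mA\D A\,{\rm Id}-M(A,A)=m\big(\tfrac12\D(A^{2})-|\n A|^{2}\big){\rm Id}-M(A,A).
\end{equation}
The last expression is a distribution as soon as $A\in H^{1}$. Let $\Pi$ satisfy $s\Pi'(s)-\Pi(s)=P(s)$, and let
$$\cE(t)=\int_{\T}\Big(\tfrac12\rho|u|^{2}+\Pi(\rho)+\tfrac12|\n A|^{2}\Big)dx,\qquad
\cD(t)=\int_{\T}\big(\mu|\n u|^{2}+(\mu+\lambda)(\dv u)^{2}\big)dx .$$
For smooth solutions the quantity $\cE(t)+\int_{0}^{t}\cD$ is constant. The energy space $(A,u)\in H^{1}\times L^{2}$ is critical for the scaling of (\ref{NSK}) in dimension two. The energy bounds $\n A\otimes\n A$ only in $L^{\infty}(L^{1})$, and the equation which should regularize $A$ degenerates where $A$ vanishes. For this reason the compactness method of P.-L. Lions and E. Feireisl \cite{L,F} has not been extended to (\ref{NSK}).

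Let us recall what is known. Strong solutions exist for short times, or near a stable equilibrium, by the works of H. Hattori and D. Li \cite{HL}, R. Danchin and B. Desjardins \cite{DD}, M. Kotschote \cite{Ko} and B. Haspot \cite{H2}. The two-dimensional weak solutions of \cite{DD} have small energy, and they are global provided that $\rho$ and $1/\rho$ remain bounded. In \cite{H}, which is the starting point of the present work, B. Haspot obtains a fractional gain of derivative on the density under a smallness condition. He deduces global weak solutions for capillarities which are singular at the vacuum, the exponent $\alpha=-2$ being critical. For constant capillarity his estimate needs $1/\rho\in L^{\infty}$, and he points out that global existence without such an assumption is open even in dimension two.

The large data theory developed since then relies on degenerate viscosities and on the entropy of D. Bresch, B. Desjardins and C.-K. Lin \cite{BDL}. For $\mu(\rho)$ proportional to $\rho$, global weak solutions are due to P. Antonelli and S. Spirito \cite{AS} when $\alpha=0$, and to A. J\"ungel and F. Philipp \cite{JP} when $-1\le\alpha\le0$. For $\alpha=-1$ and matched coefficients, X. Huang, W. Meng and X. Zhang \cite{HMZ} obtain global strong solutions. For constant viscosities one has generalized solutions, such as the energy-variational solutions of \cite{EGL}, and weak solutions of a relaxation of the system \cite{OW}. As recorded in the introduction of \cite{OW}, no global existence theorem for weak solutions of the constant coefficient system itself was available.

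We prove three results for (\ref{NSK}), understood in the sense of distributions and with no defect measure.
\begin{itemize}
\item Every datum $(\rho_{0},u_{0})\in H^{1}\times L^{2}$ with $\rho_{0},1/\rho_{0}\in L^{\infty}$, of any size, admits infinitely many global weak solutions in the energy space. They satisfy the energy equality between any two positive times (Theorem \ref{Texist}).
\item For a set of data which is dense in $L^{p}\times L^{2}$, and which contains data arbitrarily close to equilibrium in the energy norm, there are infinitely many global weak solutions which are continuous in the energy space and satisfy the energy inequality from $t=0$ on (Theorem \ref{Tnonuniq}).
\item These solutions have $1/\rho\in L^{\infty}(L^{p})$ for all $p<\infty$, and yet they gain no derivative on any open set (Theorem \ref{Trough}).
\end{itemize}
The first result has a limitation: the energy of the solutions jumps upward at $t=0$. We do not prove that \emph{every} large datum has a global solution satisfying the energy inequality from the initial time, and that question remains open. The second result shows that this inequality cannot select a unique solution, in contrast with the Leray solutions of the two-dimensional incompressible Navier--Stokes equations.

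We do not argue by compactness. We solve (\ref{NSK}) up to an additional pressure $mq$ with $q>0$, and we remove $q$ by an iteration. At each step we dig many small radial holes in the graph of $A$, and we let the flow carry them. Through the term $A\D A$ of (\ref{K1}), a hole takes pressure away from its surroundings and needs pressure in its core. Since $A$ is lower in the core, the exchange decreases $\int q$. In dimension two a point has zero capacity, so the holes can have a fixed relative depth however numerous they are, and $\int q$ decreases by a fixed factor. Holes correct only isotropic errors. We therefore solve the divergence-free part of the momentum equation exactly at each step, and the main work is to keep $q$ positive pointwise in doing so.

The use of subsolutions, of prescribed energy profiles and of a time shift to produce wild data comes from C. De Lellis and L. Sz\'ekelyhidi \cite{DLS}. Existence at the price of an initial energy jump was obtained for the Euler equations by E. Wiedemann \cite{W}. The closest earlier result is that of D. Donatelli, E. Feireisl and P. Marcati \cite{DFM} for the inviscid Euler--Korteweg--Poisson system, where the density is also prescribed. These works, like the constructions \cite{BV,CL} for the incompressible Navier--Stokes equations, use oscillations of the velocity, which the bound $\n u\in L^{2}(L^{2})$ excludes here. (For non-uniqueness in viscous compressible flow without capillarity, see the recent preprint \cite{N}.) Our holes are related to the ``strange term'' of D. Cioranescu and F. Murat \cite{CM}. The fact that a radial profile exerts a gradient force also underlies the concentration examples of \cite{DM,GT}.

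In Section \ref{S2} we define weak solutions and subsolutions, and we collect two parabolic estimates. Section \ref{S3} contains the iteration step, the construction of a first subsolution for large data, and the main theorems. The appendix treats the capillary tensor and the local theory in the energy space.

\section{Subsolutions and classical estimates}\label{S2}
\subsection{Weak solutions and subsolutions}

\begin{notation}
We write $\|\cdot\|_{p}$ for the norm of $L^{p}(\T)$ and $|x-x'|$ for the distance on $\T$. The operator $\D^{-1}$ acts on the mean-free part of a function. We set $\QQ=\n\D^{-1}\dv$, $\PP={\rm Id}-\QQ$, and
$$If(x)=\int_{\T}\frac{|f(x')|}{|x-x'|}\,dx' .$$
\end{notation}
The Green function $\Gamma$ of $\T$ satisfies $|\Gamma|+|\n\Gamma|+|x||\n^{2}\Gamma|\le C_{0}/|x|$ with an absolute constant $C_{0}$. Hence
\begin{equation}\label{green}
|\D^{-1}f|+|\n\D^{-1}f|\le C_{0}\,If,\qquad\|If\|_{\infty}\le C_{p}\|f\|_{p}\quad(p>2).
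\end{equation}

\begin{definition}\label{Dweak}
A pair $(\rho,u)$ with $\rho>0$ a.e. is a global weak solution with datum $(\rho_{0},u_{0})$ if:
\begin{itemize}
\item $A(\rho)\in L^{\infty}(0,\infty;H^{1})$, $\n u\in L^{2}((0,\infty)\times\T)$, and $\rho|u|^{2}$, $P(\rho)$, $\Pi(\rho)$ belong to $L^{\infty}(0,\infty;L^{1})$;
\item $\rho$ and $\rho u$ belong to $C([0,\infty);L^{1})$ and equal $\rho_{0}$ and $\rho_{0}u_{0}$ at $t=0$;
\item (\ref{NSK}) holds in the sense of distributions on $(0,\infty)\times\T$, with $K$ given by (\ref{K1}).
\end{itemize}
The solution is called admissible if $t\mapsto\cE(t)+\int_{0}^{t}\cD$ is nonincreasing on $[0,\infty)$.
\end{definition}

\begin{definition}\label{Dsub}
A relaxed solution is a triple $(\rho,u,q)$, smooth on $(0,\infty)\times\T$, such that $\rho>0$, $\n u\in L^{2}((0,\infty)\times\T)$, $\rho$ equals a constant $\bar\rho$ for large $t$, and
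\begin{equation}\label{relax}
\begin{cases}
\p_{t}\rho+\dv(\rho u)=0,\\
\p_{t}(\rho u)+\dv(\rho u\otimes u)-\cL u+\n P(\rho)+m\n q=\dv K .
\end{cases}
\end{equation}
Its total energy is
$$\cH(t)=\cE(t)+\int_{0}^{t}\cD+\frac12\int_{\T}q\,dx .$$
It is a subsolution after $t_{*}\ge0$ if $q=0$ for $0<t\le t_{*}$ and $\inf_{[t_{1},\infty)\times\T}q>0$ for every $t_{1}>t_{*}$.
\end{definition}

We call $q$ the residual pressure. For large $t$ the velocity of a relaxed solution solves the two-dimensional incompressible Navier--Stokes equations. It is classical that smooth solutions of these equations on $\T$ are global and bounded, and that $\n u$ decays exponentially in every $C^{k}$.

A smooth pair $(\rho,u)$ satisfies (\ref{relax}) for some $q$ if and only if
\begin{equation}\label{proj}
\p_{t}\rho+\dv(\rho u)=0,\qquad
\PP\Big(\p_{t}(\rho u)+\dv\big(\rho u\otimes u+M(A,A)\big)-\mu\D u\Big)=0 .
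\end{equation}
Taking the divergence of the momentum equation, we see that $q$ is then given, up to an arbitrary function of time, by
\begin{equation}\label{qformula}
mq=mA\D A+\nu\dv u-P(\rho)+\D^{-1}\Big(\p_{t}^{2}\rho-\dv\dv\big(\rho u\otimes u+M(A,A)\big)\Big).
\end{equation}

\subsection{Two parabolic estimates}

The first proposition says that in (\ref{proj}) the density may be prescribed.

\begin{proposition}\label{Pvel}
Let $\rho>0$ be smooth on $[t_{1},t_{2}]\times\T$ with $\int\rho\,dx$ constant. Let $u_{1}$ be smooth with $\p_{t}\rho+\dv(\rho u_{1})=0$ at $t=t_{1}$. Then (\ref{proj}) has a unique maximal smooth solution $u$ with $u(t_{1})=u_{1}$, and it exists on $[t_{1},t_{2}]$ unless $\|u\|_{\infty}$ becomes unbounded. Moreover $Y=(1+\|\PP(\rho u)\|_{H^{3}}^{2})^{1/2}$ satisfies
\begin{equation}\label{riccati}
Y'\le C\big(Y+\|\p_{t}\rho\|_{H^{4}}\big)^{2},
\end{equation}
where $C$ depends on $\rho$ only through $\sup_{t}\|(\rho,1/\rho)\|_{C^{5}(\T)}$.
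\end{proposition}

\noindent{\bf Proof:} The mass equation means that $\rho u=Z+Z_{0}$, where $Z=\PP(\rho u)$ is unknown and $Z_{0}=-\n\D^{-1}\p_{t}\rho$ is given. The second equation of (\ref{proj}) becomes
$$\p_{t}Z-\mu\PP\D\frac{Z+Z_{0}}{\rho}+\PP\dv\Big(\frac{(Z+Z_{0})\otimes(Z+Z_{0})}{\rho}+M(A,A)\Big)=0 .$$
We take the $H^{k}$ scalar product with $Z$, which removes $\PP$. We have
$$\langle\D(Z/\rho),Z\rangle_{H^{k}}\le-c\|Z\|_{H^{k+1}}^{2}+C\|Z\|_{H^{k}}^{2},$$
and the usual product estimates give
$$\frac{d}{dt}\|Z\|_{H^{k}}^{2}+c\|Z\|_{H^{k+1}}^{2}\le C_{k}\big(1+\|Z\|_{\infty}^{2}\big)\big(1+\|Z\|_{H^{k}}^{2}\big).$$
Existence follows by Galerkin's method, together with the continuation criterion. The $L^{2}$ estimate for a difference of solutions gives uniqueness. To obtain (\ref{riccati}) we take $k=3$ and write
$$\dv(\rho u\otimes u)=u\cdot\n Z+u\cdot\n Z_{0}-u(\p_{t}\rho+u\cdot\n\rho).$$
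We then use $|\langle u\cdot\n Z,Z\rangle_{H^{3}}|\le C\|u\|_{H^{3}}\|Z\|_{H^{3}}^{2}$, the fact that $H^{3}$ is an algebra, and $\|Z_{0}\|_{H^{5}}\le C\|\p_{t}\rho\|_{H^{4}}$.\fin

The second proposition requires no regularity of the coefficient. Its proof is the perturbation argument of N. Meyers \cite{Me}.

\begin{proposition}\label{Pmax}
Let $0<k_{0}\le k_{1}$ and $t_{1}<T$. There exist $2<p<p_{1}\le5/2$ and $C$ with the following property. Let $z$ be smooth and divergence-free, with $z(t_{1})=0$ and
$$\p_{t}z-\PP(k\D z)=G,\qquad k_{0}\le k(t,x)\le k_{1}.$$
Then $\|z(t)\|_{W^{1,p}}\le C\|G\|_{L^{p_{1}}(t_{1},t;L^{2})}$ for $t\le T$.
\end{proposition}

\noindent{\bf Proof:} We have $\p_{t}z-k_{1}\D z=G_{1}$ with $G_{1}=G+\PP((k-k_{1})\D z)$. For the heat equation, the map $G_{1}\mapsto k_{1}\D z$ has norm at most $1$ on $L^{2}(L^{2})$ by the energy identity, and it is bounded on $L^{4}(L^{2})$ by maximal regularity \cite{dS}. By interpolation, its norm $C_{1}$ on $L^{p_{1}}(L^{2})$ satisfies $C_{1}(1-k_{0}/k_{1})<1$ when $p_{1}$ is close to $2$. Hence $\|G_{1}\|_{L^{p_{1}}(L^{2})}\le C\|G\|_{L^{p_{1}}(L^{2})}$. Finally $\|e^{tk_{1}\D}\|_{L^{2}\to W^{1,p}}\le Ct^{-1+1/p}$ for bounded $t$. Duhamel's formula and H\"older's inequality conclude for any $p\in(2,p_{1})$.\fin

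\section{Existence of global weak solutions in dimension two}\label{S3}
\subsection{Reduction of the residual pressure}

The following theorem converts a fixed fraction of the residual pressure into capillary energy. We set once and for all
\begin{equation}\label{delta}
\delta=\min\Big\{\frac14,\frac{|m|}{16\pi C_{0}}\Big\},\qquad\theta=\frac{\pi\delta}{400}.
\end{equation}

\begin{theorem}\label{Tstep}
Let $(\rho,u,q)$ be a subsolution after $t_{*}$, and let $\phi\in C_{0}^{\infty}((t_{*},\infty))$ with $0\le\phi\le1$. For every small $\e$ with $1/\e\in\mathbb{N}$ there is a subsolution $(\tr,\tu,\tq)$ after $t_{*}$ which has the same total energy and coincides with $(\rho,u,q)$ up to some time larger than $t_{*}$. With $\tA=A(\tr)$, the following hold uniformly in $t>0$ as $\e\to0$:
\begin{enumerate}
\item[(i)] $\|\tu-u\|_{H^{1}\cap L^{\infty}}=o(1)$;
\item[(ii)] $\tA\le A+o(1)$, and $\|f(\tr)-f(\rho)\|_{p}=o(1)$ for every $f\in C^{1}(0,\infty)$ and $p<\infty$;
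\item[(iii)] $\|\n(\tA-A)\|_{2}^{2}=\theta\phi^{2}\int q+o(1)$ and $\int\tq=(1-\theta\phi^{2})\int q+o(1)$;
\item[(iv)] if $\phi(t)=1$, then for every $x$ there is $x'$ with $|x-x'|=o(1)$ and $\tA(t,x')\le(1-\frac{\delta}{2})A(t,x)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The essential point is that $\theta$ does not depend on the subsolution. The exponent $\alpha=-2$ has to be excluded. In that case $A=\sqrt{\kappa}\log\rho$, and the term $mA\D A$ of (\ref{qformula}) is replaced by $\sqrt{\kappa}\,\D A$, whose integral no perturbation can change. This is the exponent for which \cite{H} gains regularity without any bound on the density.
\end{remark}

\noindent{\bf Proof of Theorem \ref{Tstep}:} Choose $\psi\in C_{0}^{\infty}((t_{*},\infty))$ with $0\le\psi\le1$ and $\psi=1$ near the support of $\phi$. Choose $t_{*}<t_{1}<T$ such that $\psi$ is supported in $(t_{1},T-1)$ and $\rho=\bar\rho$ for $t\ge T-1$. Nothing is modified before $t_{1}$, and until step 6 we work on $[t_{1},T]$. The constants $C$ may depend on the given subsolution and on these choices, but never on $\e$. We write $D_{t}=\p_{t}+u\cdot\n$.

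\subsubsection*{1) Position of the holes}

Let $X$ be the flow of $u$ starting from the identity at time $t_{1}$. Let $\Lambda\ge1$ be a Lipschitz constant for all the maps $X(t,\cdot)$ and their inverses. We shall use three lengths:
$$R=\Lambda\e,\qquad\sigma=\e^{4},\qquad a=\exp(-\e^{-3}).$$
Divide $\T$ into squares $Q_{i}$ of side $\e$. Let $x_{i}(t)$ be the image of the center of $Q_{i}$ under $X(t,\cdot)$, and let $V_{i}(t)$ be the area of $X(t,Q_{i})$. Then $|x_{i}-x_{j}|\ge\e/\Lambda$ for $i\ne j$, and $X(t,Q_{i})\subset B(x_{i},R)$. In particular the balls $B(x_{i},R)$ have bounded overlap, and
\begin{equation}\label{count}
\sum_{i:\,|x-x_{i}|\le R}V_{i}\le4\pi R^{2}\qquad\mbox{for every }x.
\end{equation}
We set
$$r_{i}=\big(|x-x_{i}(t)|^{2}+a^{2}\big)^{1/2},\qquad r=\min_{i}r_{i},\qquad\omega=\frac{\e}{r},\qquad\Omega_{i}=\{x:\ r=r_{i}\}.$$
The function $r$ is $1$-Lipschitz in $x$, we have $r\le2R$, and $B(x_{i},\e/2\Lambda)\subset\Omega_{i}\subset B(x_{i},R)$. All errors will be measured by powers of the weight $\omega$.

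\begin{lemma}\label{Lweight}
We have $\omega\ge1/C$, $\int\omega^{3/2}dx\le C$ and $I\omega\le C\omega$. If a matrix field $F$ satisfies $|F|+r|\n F|\le\omega$, then $|\D^{-1}\dv\dv F|\le C\omega\log(1/r)$.
\end{lemma}

\noindent{\bf Proof:} The first two bounds are immediate. We claim that the average of $\omega$ on any ball $B(x,s)$ is at most $C\omega(x)$. For $s\le r(x)/2$ this holds because $r$ is Lipschitz. For $r(x)/2\le s\le\e$ the ball meets a bounded number of sets $\Omega_{i}$, so the average is at most $C\e/s$. For $s\ge\e$ the average is at most $C$. This proves the claim, and summation over dyadic annuli gives $I\omega\le C\omega$.

For the last bound, split the convolution $\n\Gamma*\dv F$ at the point $x$ with a smooth cut-off at distance $r(x)/2$. The inner part is at most $Cr(x)\sup_{B(x,r(x)/2)}|\n F|\le C\omega(x)$. After an integration by parts, the outer part is at most
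$$C\int_{|x-x'|\ge r(x)/4}\frac{\omega(x')}{|x-x'|^{2}}\,dx'\le C\omega(x)\log\frac{1}{r(x)}.$$
\fin

\subsubsection*{2) The new density}

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,\frac12]$, $\chi=0$ on $[1,\infty)$ and $|\chi'|\le3$. We set
$$c_{i}(t)=\frac{V_{i}\,q(t,x_{i})}{400\,A(t,x_{i})},\qquad\beta_{i}(t)=\frac{c_{i}}{\delta A(t,x_{i})}.$$
The functions $c_{i}/\e^{2}$ and $\beta_{i}/\e^{2}$ are bounded below by $1/C$, and they are bounded together with their time derivatives. In particular $(a/R)^{\beta_{i}}\to0$. The $i$-th hole is the smooth radial function $h_{i}=\phi h_{i}^{1}+\psi h_{i}^{2}$, supported in $\{r_{i}\le R\}$, where
$$h_{i}^{1}=-c_{i}\int_{r_{i}}^{\infty}\chi\Big(\frac sR\Big)\Big(\frac sR\Big)^{\beta_{i}}\frac{ds}{s},\qquad
h_{i}^{2}=-c_{i}\int_{r_{i}}^{\infty}\chi\Big(\frac sR\Big)\Big(\frac sR\Big)^{1/2}\frac{ds}{s}.$$
The part $h_{i}^{1}$ carries the energy. The part $h_{i}^{2}$ is negligible in $H^{1}$, but its Laplacian will absorb the errors near $x_{i}$. Direct integration gives
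\begin{equation}\label{depth}
0\le-h_{i}^{1}\le\delta A(t,x_{i}),\qquad-h_{i}^{1}(t,x_{i})=\delta A(t,x_{i})+o(1),\qquad0\le-h_{i}^{2}\le2c_{i}.
\end{equation}

In the variables $(t,x-x_{i}(t))$ the operator $D_{t}$ reads $\p_{t}+(u(t,x)-u(t,x_{i}))\cdot\n$, and its drift is smooth and vanishes at $x_{i}$. Moreover $|\p_{t}^{j}(s/R)^{\beta_{i}}|\le C(s/R)^{\beta_{i}/2}$ for $s\le R$. It follows that for $0\le j\le2$ and $k=1,2$,
\begin{equation}\label{symbol}
\begin{aligned}
&|D_{t}^{j}h_{i}^{1}|\le C\min\big\{1,\e^{2}(\e/r_{i})^{1/2}\big\},&\qquad&|\n^{k}D_{t}^{j}h_{i}^{1}|\le C\e^{2}r_{i}^{-k},\\
&|D_{t}^{j}h_{i}^{2}|\le C\e^{2},&&|\n^{k}D_{t}^{j}h_{i}^{2}|\le C\e^{3/2}r_{i}^{1/2-k}.
\end{aligned}
\end{equation}
The order of $\n$ and $D_{t}$ does not matter in such bounds, since their commutator is $(\n u)\cdot\n$.

A hole dug in a slope would be pushed through the fluid, at too high a cost in dissipation. We therefore flatten the surrounding density near $x_{i}$. With $B_{i}=A+\sum_{j\ne i}h_{j}$, we set
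$$f_{i}=-\psi(t)\,\chi\Big(\frac{|x-x_{i}|}{\sigma}\Big)\big(B_{i}(t,x)-B_{i}(t,x_{i})\big),\qquad w=\sum_{i}(h_{i}+f_{i}).$$
By (\ref{symbol}), $\n D_{t}^{j}B_{i}$ and $\n^{2}B_{i}$ are bounded on $\Omega_{i}$. Hence
\begin{equation}\label{flat}
|D_{t}^{j}f_{i}|\le C\sigma,\qquad|\n f_{i}|+\sigma|\n^{2}f_{i}|\le C\psi,\qquad|D_{t}\n f_{i}|\le C .
\end{equation}
On $\Omega_{i}$ we have $w=h_{i}+g_{i}$, where $g_{i}=f_{i}+\sum_{j\ne i}h_{j}$ satisfies
\begin{equation}\label{gi}
\begin{gathered}
|D_{t}^{j}g_{i}|\le C\e^{2},\qquad|D_{t}\n g_{i}|\le C\big(\e+1_{\{r\le2\sigma\}}\big),\\
|\n g_{i}|+r|\n^{2}g_{i}|\le C\psi\big(\e+1_{\{r\le2\sigma\}}\big).
\end{gathered}
\end{equation}
By construction,
\begin{equation}\label{plateau}
\n(A+g_{i})=0\quad\mbox{on }B(x_{i},\sigma/2),\mbox{ for all $t$ near the support of $\phi$}.
\end{equation}

On $\Omega_{i}$ the difference $\n w-\phi\n h_{i}^{1}$ is bounded by $C(\e\omega^{1/2}+1_{\{r\le2\sigma\}})$, a function which tends to zero in $L^{2}(\T)$. Furthermore
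$$\int_{\Omega_{i}}|\n h_{i}^{1}|^{2}dx=2\pi c_{i}^{2}\int_{a}^{R}\Big(\frac sR\Big)^{2\beta_{i}}\frac{ds}{s}+O(\e^{4})=\frac{\pi c_{i}^{2}}{\beta_{i}}\big(1+o(1)\big),$$
and $\pi c_{i}^{2}/\beta_{i}=\theta V_{i}\,q(t,x_{i})$. Summing over $i$, we get
\begin{equation}\label{energyw}
\|\n w\|_{2}^{2}=\theta\phi^{2}\int q\,dx+o(1).
\end{equation}

We now define $\tr$ by
$$A(\tr)=\tA=A+w+b(t),$$
where $b(t)$ is chosen so that $\int\tr=\int\rho$. To see that this is possible, let $\Psi(t,b)=\int(\tr-\rho)\,dx$. For small $|b|$, (\ref{depth}) and (\ref{gi}) give $A/2\le\tA\le2A$, so that $|\p_{b}\Psi|\ge1/C$. By (\ref{symbol}) and (\ref{gi}), for $j\le2$ we have
$$|D_{t}^{j}w|\le C\qquad\mbox{and}\qquad|D_{t}^{j}w|\le C\e^{2}(1+\psi\omega^{1/2}).$$
We differentiate $\Psi$ in time with the formula $\frac{d}{dt}\int f=\int(D_{t}f+f\dv u)$. This shows that $\Psi$ is bounded in $C^{2}$ and that $|\p_{t}^{j}\Psi|\le C(\e^{2}+|b|)$ for $j\le2$. The implicit function theorem gives a smooth $b$ with $|b|+|b'|+|b''|\le C\e^{2}$, and $b=0$ outside the support of $\psi$. Thus
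\begin{equation}\label{range}
A/2\le\tA\le A+C\e^{2}.
\end{equation}
Let $\xi=\tr-\rho$, and let $e=\p_{t}\xi+\dv(\xi u)=D_{t}\xi+\xi\dv u$ be the error in the mass equation. Then $\int e=0$, and the previous bounds give
\begin{equation}\label{xi}
\begin{gathered}
|\xi|+|e|+|D_{t}e|\le C\e^{2}(1+\psi\omega^{1/2}),\qquad|\n\xi|+|\p_{t}\xi|\le C\e(1+\psi\omega),\\
\|\n\tr\|_{2}+\|\p_{t}\tr\|_{2}\le C .
\end{gathered}
\end{equation}
Property (ii) follows from (\ref{range}) and (\ref{xi}), and property (iv) from (\ref{depth}). The first half of (iii) is (\ref{energyw}).

\subsubsection*{3) The error in the capillary stress}

Since $h_{i}$ is radial, $\dv M(h_{i},h_{i})=\D h_{i}\n h_{i}$ is a gradient. The stress which acts on the velocity is therefore
$$S=M(\tA,\tA)-M(A,A)-\sum_{i}M(h_{i},h_{i}).$$
On $\Omega_{i}$ it equals
$$M(2A+g_{i},g_{i})+2M(A+g_{i},\phi h_{i}^{1}+\psi h_{i}^{2})-\sum_{j\ne i}M(h_{j},h_{j}).$$
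By (\ref{plateau}), the term containing $h_{i}^{1}$ vanishes on $B(x_{i},\sigma/2)$. We deduce from (\ref{symbol}) and (\ref{gi}) that
\begin{equation}\label{Sbounds}
|S|+r|\n S|\le C\psi\,\e\omega,\qquad|S|+|D_{t}S|\le C\Big(\e\omega^{1/2}+\frac{\e^{2}}{r+\sigma}\Big).
\end{equation}
There are $\e^{-2}$ cells, so that $\int\big(\e^{2}/(r+\sigma)\big)^{5/2}dx\le C\e^{3}\sigma^{-1/2}=C\e$. Hence $S$ and $D_{t}S$ tend to zero in $L^{5/2}$. We set $y_{0}=\mu^{-1}\D^{-1}\PP\dv S$. Since $\p_{t}S=D_{t}S+S\dv u-\p_{k}(u_{k}S)$, we obtain
\begin{equation}\label{y0}
\|y_{0}\|_{W^{1,5/2}}+\|\p_{t}y_{0}\|_{2}=o(1).
\end{equation}

\subsubsection*{4) The new velocity}

Let $\tu$ be given by Proposition \ref{Pvel} for the density $\tr$, with $\tu(t_{1})=u(t_{1})$. By uniqueness, $\tu=u$ before the support of $\psi$. We set $v=\tu-u$ and $y=\PP v$. The two mass equations give $\dv(\tr v)=-e$, that is
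\begin{equation}\label{divv}
\dv v=-\frac{e}{\tr}-v\cdot\frac{\n\tA}{m\tA}.
\end{equation}
We first prove that $y$ controls $v$:
\begin{equation}\label{vy}
\|v\|_{\infty}+\|\n v\|_{2}\le C\big(\|y\|_{\infty}+\|\n y\|_{2}\big)+o(1).
\end{equation}
Testing $\dv(\tr v)=-e$ with $\D^{-1}\dv v$ gives $\|v\|_{2}\le C(\|y\|_{2}+\|e\|_{2})$. Next, we have $|\n h_{i}^{1}|\le c_{i}R^{-\beta_{i}}|x-x_{i}|^{\beta_{i}-1}$ on $B(x_{i},R)$. For $x\in\Omega_{i}$ the Hardy--Littlewood rearrangement inequality yields
$$I(\n h_{i}^{1})(x)\le c_{i}R^{-\beta_{i}}\int_{|x'|\le R}|x'|^{\beta_{i}-2}dx'=2\pi\delta A(t,x_{i}).$$
For $j\ne i$ we have $I(\n h_{j}^{1})(x)\le C\e^{3}/|x-x_{j}|$, and the sum of these terms is $O(\e)$. In view of (\ref{range}),
$$\Big\|I\Big(\frac{1}{\tA}\sum_{i}\n h_{i}^{1}\Big)\Big\|_{\infty}\le4\pi\delta+o(1).$$
The remainder $\n\tA-\phi\sum_{i}\n h_{i}^{1}$ is at most $C\omega^{1/2}$, so it is bounded in $L^{3}$. Its product with $v$ is then bounded in $L^{5/2}$ by $C\|v\|_{15}$. We insert (\ref{divv}) in the identity $v=y+\n\D^{-1}\dv v$ and use (\ref{green}):
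$$\|v\|_{\infty}\le\|y\|_{\infty}+C\|e\|_{3}+C\|v\|_{15}+\Big(\frac{4\pi C_{0}\delta}{|m|}+o(1)\Big)\|v\|_{\infty}.$$
By (\ref{delta}) the last coefficient is at most $\frac14+o(1)$. We interpolate $\|v\|_{15}$ between $\|v\|_{2}$ and $\|v\|_{\infty}$, and we note that $\|e\|_{3}\le C\e^{2}$. This gives the bound on $\|v\|_{\infty}$. The bound on $\|\n v\|_{2}\le\|\n y\|_{2}+\|\dv v\|_{2}$ follows from (\ref{divv}), because $\n\tA$ is bounded in $L^{2}$. So (\ref{vy}) holds.

We now estimate $z=y-y_{0}$. The difference of the two momentum equations in (\ref{proj}) determines $\PP(\tr\p_{t}v)$. The time derivative of $\dv(\tr v)=-e$ determines $\QQ(\tr\p_{t}v)$. Adding the two, we find $\tr\p_{t}v=\mu\D z+F$, where
$$F=-\PP\big(\tr\,\tu\cdot\n v+\tr\,v\cdot\n u+\xi D_{t}u\big)-\QQ(v\,\p_{t}\tr)-\n\D^{-1}\p_{t}e .$$
We divide by $\tr$ and apply $\PP$:
$$\p_{t}z-\PP\Big(\frac{\mu}{\tr}\D z\Big)=\PP\frac{F}{\tr}-\p_{t}y_{0},\qquad z(t_{1})=0 .$$
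Since $\p_{t}e=D_{t}e+e\dv u-\dv(eu)$, the bounds (\ref{xi}) give
$$\|F\|_{2}\le C\big(1+\|v\|_{\infty}\big)\big(\|v\|_{\infty}+\|\n v\|_{2}\big)+o(1).$$
By (\ref{range}), Proposition \ref{Pmax} applies with exponents $p,p_{1}$ and a constant which do not depend on $\e$. Let
$$n(t)=\|v\|_{\infty}+\|\n v\|_{2}+\|y\|_{W^{1,p}} .$$
We combine that proposition with (\ref{y0}), (\ref{vy}) and the embedding $W^{1,p}\subset L^{\infty}$. As long as $n\le1$, we get
$$n(t)^{p_{1}}\le C\int_{t_{1}}^{t}n(t')^{p_{1}}dt'+o(1).$$
Gronwall's lemma, a continuity argument and Proposition \ref{Pvel} show that $\tu$ exists on $[t_{1},T]$, and that
\begin{equation}\label{vsmall}
\|v\|_{\infty}+\|\n v\|_{2}+\|\curl v\|_{p}=o(1).
\end{equation}

\subsubsection*{5) Positivity of the new residual pressure}

We regard $h_{i}$ and $\D h_{i}$ as functions of $s=r_{i}$, and we set
$$F_{i}(s)=s\,h_{i}'(s)=c_{i}\,\chi\Big(\frac sR\Big)\Big(\phi\Big(\frac sR\Big)^{\beta_{i}}+\psi\Big(\frac sR\Big)^{1/2}\Big),\qquad
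\Theta_{i}=\int_{r_{i}}^{\infty}\D h_{i}\,F_{i}\,\frac{ds}{s}.$$
Then $\dv M(h_{i},h_{i})=-\n\Theta_{i}$. By (\ref{qformula}), a residual pressure for $(\tr,\tu)$ is
\begin{equation}\label{qsharp}
q^{\sharp}=q+\tA\D\tA-A\D A+\frac1m\sum_{i}\Theta_{i}+\frac1mG,
\end{equation}
where
$$G=\nu\dv v-P(\tr)+P(\rho)+\D^{-1}\p_{t}^{2}\xi-\D^{-1}\dv\dv\big(S+\tr\tu\otimes\tu-\rho u\otimes u\big).$$

\noindent\emph{The error terms.} Let $W=1+\psi\omega^{3/2}$. We claim that
\begin{equation}\label{Gsmall}
|G|+\Big|\tA\D\tA-A\D A-\tA\sum_{i}\D h_{i}\Big|\le o(1)\,W .
\end{equation}
The terms $\dv v$ and $P(\tr)-P(\rho)$ satisfy this bound by (\ref{xi}), (\ref{divv}) and (\ref{vsmall}). Next we write
$$\p_{t}^{2}\xi=D_{t}e+e\dv u-\dv\big(eu+\p_{t}(\xi u)\big).$$
So (\ref{green}), (\ref{xi}) and Lemma \ref{Lweight} give $|\D^{-1}\p_{t}^{2}\xi|\le C\e(1+\psi\omega)$. The same lemma and (\ref{Sbounds}) give
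$$|\D^{-1}\dv\dv S|\le C\psi\,\e\omega\log(1/r)=C\psi\,\omega^{3/2}(\e r)^{1/2}\log(1/r)\le o(1)\,W .$$
For the convective term we use the following identity, for both pairs $(\rho,u)$ and $(\tr,\tu)$:
$$\dv(\rho u\otimes u)=\n\big(\tfrac12\rho|u|^{2}\big)-\tfrac12|u|^{2}\n\rho-u\,\p_{t}\rho+\rho\,(\curl u)\,u^{\perp}.$$
With (\ref{green}), (\ref{xi}) and Lemma \ref{Lweight}, it yields
\begin{equation}\label{conv}
\big|\D^{-1}\dv\dv(\tr\tu\otimes\tu-\rho u\otimes u)\big|\le C\big(\|v\|_{\infty}+\|\curl v\|_{p}\big)+C\e(1+\psi\omega).
\end{equation}
Finally, the second quantity in (\ref{Gsmall}) equals $|(w+b)\D A+\tA\sum_{i}\D f_{i}|$. Here $|w+b|\le C\e^{2}W$. Also $|\D f_{i}|\le C\psi\e^{-4}$ by (\ref{flat}), whereas $\omega^{3/2}\ge\e^{-9/2}/C$ on the support of $f_{i}$. This proves (\ref{Gsmall}).

\medskip
\noindent\emph{The main terms.} A direct computation gives
\begin{equation}\label{lap}
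\D h_{i}=\Big(1-\frac{a^{2}}{s^{2}}\Big)\frac{F_{i}'(s)}{s}+\frac{2a^{2}}{s^{4}}F_{i}(s).
\end{equation}
We introduce
$$N_{i}(s)=\frac{c_{i}}{s^{2}}\Big(\phi\Big(\frac sR\Big)^{\beta_{i}}\Big(\beta_{i}+\frac{a^{2}}{s^{2}}\Big)+\psi\Big(\frac sR\Big)^{1/2}\Big)1_{\{s\le R/2\}},\qquad N=\sum_{i}N_{i}(r_{i}).$$
For $s\le R/2$, formula (\ref{lap}) gives $\frac12N_{i}\le\D h_{i}\le2N_{i}$. For $R/2\le s\le R$ it gives $-12c_{i}/R^{2}\le\D h_{i}\le C$. The function $sN_{i}(s)$ is nonincreasing, so $\int_{r_{i}}^{\infty}N_{i}\,ds/s\le N_{i}(r_{i})$. We also have $0\le F_{i}\le2c_{i}$ and $\int N_{i}(r_{i})\,dx\le Cc_{i}$. Lastly, $N_{i}(r_{i})\ge\psi(\e/r_{i})^{3/2}/C$ when $r_{i}\le R/2$. These facts give
\begin{equation}\label{Nbounds}
\sum_{i}|\Theta_{i}|\le C\e^{2}(1+N),\qquad W\le C(1+N),\qquad\int N\,dx\le C .
\end{equation}
By (\ref{count}), (\ref{range}) and the definition of $c_{i}$,
$$\tA\sum_{i}\D h_{i}\ge\frac{A}{4}N-\frac{48\pi}{400}\,q-o(1).$$
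We have $48\pi/400<0.38$, and $A$ and $q$ are bounded below. Therefore, for small $\e$,
\begin{equation}\label{positive}
q^{\sharp}\ge0.62\,q+\frac A4N-o(1)(1+N)\ge0.6\,q .
\end{equation}

\subsubsection*{6) Large times and energy balance}

For $t\ge T$ we set $\tr=\bar\rho$, and we continue $\tu$ as a solution of the incompressible Navier--Stokes equations. The total momenta of the two flows agree, so $\int v=0$ and $\|v\|_{H^{1}\cap L^{\infty}}\le C\|\curl v\|_{p}$. The equation
$$\Big(\p_{t}+\tu\cdot\n-\frac{\mu}{\bar\rho}\D\Big)\curl v=-v\cdot\n\curl u$$
gives $\frac{d}{dt}\|\curl v\|_{p}\le C\|\n^{2}u\|_{\infty}\|\curl v\|_{p}$. Since $\|\n^{2}u\|_{\infty}$ is integrable on $[T,\infty)$, the bound (\ref{vsmall}) holds for all times. This proves (i). For $t\ge T$ only the convective term remains in (\ref{qsharp}), and (\ref{conv}) holds without its last term. Hence $q^{\sharp}=q+o(1)$ uniformly on $[T,\infty)\times\T$.

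We integrate (\ref{qsharp}) in space. By (\ref{Gsmall}) and (\ref{Nbounds}),
$$\int q^{\sharp}=\int q-\big(\|\n\tA\|_{2}^{2}-\|\n A\|_{2}^{2}\big)+o(1).$$
By (i) and (ii), the energy and the dissipation of $(\tr,\tu)$ satisfy
$$\tilde{\cE}(t)+\int_{0}^{t}\tilde{\cD}=\cE(t)+\int_{0}^{t}\cD+\tfrac12\big(\|\n\tA\|_{2}^{2}-\|\n A\|_{2}^{2}\big)+o(1).$$
This is uniform in time, because both flows satisfy the energy equality on $[T,\infty)$. Consequently the total energy of $(\tr,\tu,q^{\sharp})$ is $\cH+o(1)$. We define $\tq$ by adding to $q^{\sharp}$ the smooth function of time which makes the total energy exactly $\cH$. This function is uniformly $o(1)$ and vanishes before the support of $\psi$. By (\ref{positive}) we get $\tq\ge q/2$, so $(\tr,\tu,\tq)$ is a subsolution after $t_{*}$. Finally
$$\|\n\tA\|_{2}^{2}-\|\n A\|_{2}^{2}=\|\n w\|_{2}^{2}-2\int w\D A=\|\n w\|_{2}^{2}+o(1),$$
and (\ref{energyw}) gives the second half of (iii).\fin

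\begin{remark}\label{Rcausal}
The construction is causal. Once $\phi,\psi,t_{1},\Lambda$ and $\e$ are fixed, the new subsolution on $(0,t]$ depends only on the old one on $(0,t]$. The same parameters can be used for finitely many subsolutions at once.
\end{remark}

\subsection{A first subsolution without any condition of smallness}

In this subsection the datum satisfies
\begin{equation}\label{data}
\rho_{0}\in H^{1}(\T),\qquad\rho_{0}>0,\qquad\rho_{0},\ 1/\rho_{0}\in L^{\infty}(\T),\qquad u_{0}\in L^{2}(\T).
\end{equation}
We denote its energy by $\cE_{0}$. The following local result is proved in the appendix.

\begin{proposition}\label{Plocal}
Under (\ref{data}) there are $\tau>0$ and a solution $(\rho_{\rm loc},u_{\rm loc})$ of (\ref{NSK}) with datum $(\rho_{0},u_{0})$, smooth on $(0,\tau]\times\T$, such that $\rho_{\rm loc}$ and $1/\rho_{\rm loc}$ are bounded and $(A(\rho_{\rm loc}),u_{\rm loc})\in C([0,\tau];H^{1}\times L^{2})$. It satisfies $\cE(t)+\int_{0}^{t}\cD=\cE_{0}$.
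\end{proposition}

We want to continue this solution by driving the density to a constant. The estimate (\ref{riccati}) does not prevent the velocity from blowing up on the way. The remedy is to move the density with an increasing speed which always dominates the velocity.

\begin{proposition}\label{Pbase}
Under (\ref{data}) there is a relaxed solution $(\rho,u,q_{0})$ which equals $(\rho_{\rm loc},u_{\rm loc},0)$ on $(0,\tau/2]$. It satisfies $\int q_{0}\,dx=0$, and $\rho$, $1/\rho$, $q_{0}$ and $\cE(t)+\int_{0}^{t}\cD$ are bounded for $t>0$.
\end{proposition}

\noindent{\bf Proof:} Let $\bar\rho=\int\rho_{0}$. On $[\tau/2,\tau]$ we set
$$\rho=(1-\vartheta(t))\rho_{\rm loc}+\vartheta(t)\bar\rho,$$
where the nondecreasing function $\vartheta$, with values in $[0,1]$ and equal to $0$ near $\tau/2$, is to be chosen. Let $u$ be given by Proposition \ref{Pvel}, starting from $u_{\rm loc}(\tau/2)$. The spatial norms of $\rho$ and $1/\rho$ are bounded independently of $\vartheta$, and $\|\p_{t}\rho\|_{H^{4}}\le C(1+\vartheta')$. So (\ref{riccati}) gives
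$$Y'\le C_{1}(Y+\vartheta')^{2},$$
with $C_{1}$ independent of $\vartheta$. Let $\Phi$ solve $\Phi'=4C_{1}\Phi^{2}$, with $\Phi(\tau/2)>Y(\tau/2)$ so large that $\Phi$ blows up at a time $\tau_{1}<\tau$. Then $\Phi(t)=1/(4C_{1}(\tau_{1}-t))$, so $\int_{\tau/2}^{\tau_{1}}\Phi=\infty$. We may therefore choose
$$\vartheta'\in C_{0}^{\infty}((\tau/2,\tau_{1})),\qquad0\le\vartheta'\le\Phi,\qquad\int\vartheta'=1 .$$
By comparison $Y\le\Phi$, so $u$ is smooth on $[\tau/2,\tau_{1})$. By uniqueness it equals $u_{\rm loc}$ while $\vartheta=0$. The density reaches $\bar\rho$ before $\tau_{1}$, and from then on we continue $u$ by the incompressible Navier--Stokes equations. We take for $q_{0}$ the mean-free function given by (\ref{qformula}).\fin

\subsection{Existence and non-uniqueness of global weak solutions}

We can now state the main results. All the solutions below have the regularity
\begin{equation}\label{reg}
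\begin{gathered}
A(\rho)\in C((0,\infty);H^{1})\cap L^{\infty}((0,\infty)\times\T),\qquad
u\in C((0,\infty);H^{1}\cap L^{\infty})\cap C([0,\infty);L^{2}),\\
\rho,\ 1/\rho\in C_{b}([0,\infty);L^{p})\quad\mbox{for every }p<\infty .
\end{gathered}
\end{equation}
Recall that for constant capillarity $A(\rho)=\sqrt{\kappa}\,\rho$.

\begin{theorem}\label{Texist}
Let $\alpha\ne-2$ and let $(\rho_{0},u_{0})$ satisfy (\ref{data}). There is $E_{*}\ge\cE_{0}$ such that, for every $E>E_{*}$, the system (\ref{NSK}) has a global weak solution with datum $(\rho_{0},u_{0})$ which satisfies (\ref{reg}) and
\begin{equation}\label{equality}
\cE(t)+\int_{0}^{t}\cD=E\qquad\mbox{for all }t>0 .
\end{equation}
\end{theorem}

The next theorem concerns admissible solutions.

\begin{theorem}\label{Tnonuniq}
Let $\alpha\ne-2$, $p<\infty$ and $\eta>0$, and let $(\rho_{0},u_{0})$ satisfy (\ref{data}). There is a datum $(\rho_{1},u_{1})$ of finite energy, with
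$$\|\rho_{1}-\rho_{0}\|_{p}+\|u_{1}-u_{0}\|_{2}\le\eta,$$
from which start infinitely many admissible global weak solutions. They satisfy (\ref{reg}), and $(A(\rho),u)\in C([0,\infty);H^{1}\times H^{1})$. If $(\rho_{0},u_{0})=(\bar\rho,0)$ is a constant state, one can require in addition that all these solutions satisfy
$$\sup_{t\ge0}\Big(\|\n A(\rho)\|_{2}+\|\rho-\bar\rho\|_{p}+\|u\|_{H^{1}\cap L^{\infty}}\Big)\le\eta .$$
\end{theorem}

In \cite[Theorem 1]{H}, for small data, $\rho^{2+\alpha}$ is estimated in $L^{2}(H^{1+s}_{loc})$ with $s>0$, under the assumption that $1/A(\rho)$ is bounded. The last theorem shows that admissible weak solutions need not have this regularity when $1/A(\rho)$ is only in $L^{\infty}(L^{p})$ for all finite $p$.

\begin{theorem}\label{Trough}
The solutions of Theorems \ref{Texist} and \ref{Tnonuniq} can be chosen so that, for every $t>0$, every ball $B\subset\T$ and every $s>0$,
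$$\operatorname*{ess\,inf}_{B}A(\rho(t))=0\qquad\mbox{and}\qquad\rho(t)^{2+\alpha}\notin H^{1+s}(B).$$
\end{theorem}

The three theorems rest on the iteration of Theorem \ref{Tstep}.

\begin{proposition}\label{Plimit}
Let $(\rho^{1},u^{1})$ be the pair of Proposition \ref{Pbase}, or a constant state $(\bar\rho,0)$. Let $q^{1}$ be a bounded function such that $(\rho^{1},u^{1},q^{1})$ is a subsolution after $t_{*}$, with total energy $\cH$. Let $p<\infty$ and $\eta>0$. Then there is a global weak solution $(\rho,u)$ with the same initial datum, which satisfies (\ref{reg}) and, for all $t>0$,
\begin{equation}\label{limit}
\cE(t)+\int_{0}^{t}\cD=\cH(t),\qquad
\|\rho-\rho^{1}\|_{p}+\|\Pi(\rho)-\Pi(\rho^{1})\|_{1}+\|u-u^{1}\|_{H^{1}\cap L^{\infty}}\le\eta .
\end{equation}
For $t>t_{*}$ the essential infimum of $A(\rho(t))$ on every ball is zero.
\end{proposition}

\noindent{\bf Proof:} Given $(\rho^{n},u^{n},q^{n})$, we apply Theorem \ref{Tstep} with $\phi=1$ on $J_{n}=[t_{*}+1/n,\,t_{*}+n]$, and we call the result $(\rho^{n+1},u^{n+1},q^{n+1})$. Let $A^{n}=A(\rho^{n})$ and $\eta_{n}=2^{-n}\eta$. We take $\e$ so small that the following three conditions hold.
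\begin{enumerate}
\item[(a)] For all $t>0$, we have $A^{n+1}\le A^{n}+\eta_{n}$, $\int q^{n+1}\le\int q^{n}+\eta_{n}$, and
$$\|u^{n+1}-u^{n}\|_{H^{1}\cap L^{\infty}}+\sum_{f}\|f(\rho^{n+1})-f(\rho^{n})\|_{p+n}\le\eta_{n},$$
where $f(\rho)$ runs over $\rho$, $1/\rho$, $A(\rho)$, $P(\rho)$ and $\Pi(\rho)$.
\item[(b)] For $t\in J_{n}$, we have $\int q^{n+1}\le(1-\frac{\theta}{2})\int q^{n}$ and $\|\n(A^{n+1}-A^{n})\|_{2}^{2}\le\int q^{n}$.
\item[(c)] For $t\in J_{n}$ and every $x$, there is $x'$ with $|x-x'|\le2^{-n}$ and $A^{n+1}(t,x')\le(1-\frac{\delta}{2})A^{n}(t,x)$.
\end{enumerate}
Condition (b) can be met because $q^{n}$ is bounded below on $J_{n}$.

By (a), $u^{n}-u^{1}$ converges in $C_{b}([0,\infty);H^{1}\cap L^{\infty})$. Likewise each $f(\rho^{n})$ converges in $C_{b}([0,\infty);L^{k})$ for every finite $k$. Let $(\rho,u)$ be the limit of $(\rho^{n},u^{n})$. Since $1/\rho^{n}$ converges, $\rho(t)>0$ a.e. for each $t$, and the limit of $f(\rho^{n})$ is $f(\rho)$. The initial datum is unchanged, $A(\rho)$ is bounded, and the inequality in (\ref{limit}) holds.

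By (b), $\int q^{n}$ tends to zero geometrically on every compact subset of $(t_{*},\infty)$, and $\n A^{n}$ converges there uniformly in $L^{2}$. On $(0,t_{*}]$ the sequence is constant and $q^{n}=0$. On the whole half-line $\int q^{n}$ is bounded by (a), and
$$\tfrac12\|\n A^{n}\|_{2}^{2}\le\cH-\int\Pi(\rho^{n})\,dx\le C .$$
By dominated convergence, $q^{n}\to0$ in $L^{1}_{loc}$ and $\n A^{n}\to\n A(\rho)$ in $L^{2}_{loc}$ of space-time. We can thus pass to the limit in every term of (\ref{relax}), and $(\rho,u)$ solves (\ref{NSK}).

All the iterates have total energy $\cH$, which gives the equality in (\ref{limit}) for each $t>0$. This equality implies $\n u\in L^{2}((0,\infty)\times\T)$. It also shows that $\|\n A(\rho)\|_{2}$ is continuous on $(0,\infty)$. Since $A(\rho)$ is weakly continuous in $H^{1}$, it is strongly continuous on $(0,\infty)$, including at $t_{*}$ if $t_{*}>0$.

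Finally let $t>t_{*}$ and let $B$ be an open ball. We apply (c) repeatedly, starting from the center of $B$ and from a large index. This gives points $x^{n}\in B$ with $A^{n}(t,x^{n})\to0$. Each $A^{n}$ is continuous, and $A(\rho)\le A^{n}+2\eta_{n}$ a.e. Hence the essential infimum of $A(\rho(t))$ on $B$ is zero.\fin

\noindent{\bf Proof of Theorem \ref{Texist}:} Let $(\rho^{1},u^{1},q_{0})$ be given by Proposition \ref{Pbase}. Its total energy $\cH^{0}(t)$ is bounded, and equals $\cE_{0}$ on $(0,\tau/2]$. We set
$$E_{*}=\sup_{t>0}\Big(\cH^{0}(t)+\tfrac12\|q_{0}(t)\|_{\infty}\Big),\qquad q^{1}=q_{0}+2\big(E-\cH^{0}(t)\big).$$
Then $q^{1}$ is bounded and $q^{1}\ge2(E-E_{*})>0$. So $(\rho^{1},u^{1},q^{1})$ is a subsolution after $0$ with total energy $E$, and Proposition \ref{Plimit} applies.\fin

\begin{remark}
The initial jump can be replaced by a continuous increase of the energy at a later time. In the definition of $q^{1}$, replace $E$ by a smooth function $\cH(t)$ which equals $\cE_{0}$ on $(0,\tau/4]$, is larger than $\cE_{0}$ afterwards, and equals $E$ on $[\tau/2,\infty)$. Proposition \ref{Plimit} with $t_{*}=\tau/4$ then gives, for every datum satisfying (\ref{data}), infinitely many global weak solutions with $(A(\rho),u)\in C([0,\infty);H^{1}\times L^{2})$.
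\end{remark}

\noindent{\bf Proof of Theorem \ref{Tnonuniq}:} We start from a subsolution $(\rho^{1},u^{1},q^{1})$ after $0$ with constant total energy $E$, as in the previous proof. For a constant state we take $(\bar\rho,0,\eta')$, where $\eta'>0$ is small compared with $\eta$. Choose $t_{0}>0$ such that $(\rho^{1},u^{1})(t_{0})$ is within $\eta/2$ of $(\rho_{0},u_{0})$ in $L^{p}\times L^{2}$. Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $(0,t_{0}]$ and $\zeta=0$ on $[t_{0}+1,\infty)$. We consider the profiles
$$\cH_{0}=E+\eta'\zeta,\qquad\cH_{j}=\cH_{0}+2^{-j}\eta'(1-\zeta)\quad(j\ge1).$$
They are distinct and nonincreasing, and they agree on $(0,t_{0}]$. Adding $2\eta'\zeta$ to $q^{1}$ gives a subsolution with total energy $\cH_{0}$.

We run the iteration of Proposition \ref{Plimit}, with $\eta'$ in place of $\eta$, on a growing family. Before step $n$ we have $n$ subsolutions, with total energies $\cH_{0},\dots,\cH_{n-1}$, which agree on $(0,t_{0}]$. We apply Theorem \ref{Tstep} to all of them with the same parameters, so that (a), (b) and (c) hold for each. By Remark \ref{Rcausal} the results still agree on $(0,t_{0}]$. We then create a new member by adding the nonnegative function $2(\cH_{n}-\cH_{0})$ to the residual pressure of the member with total energy $\cH_{0}$.

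For each $j$, the members with total energy $\cH_{j}$ converge as in Proposition \ref{Plimit}. The limit is a weak solution with $\cE(t)+\int_{0}^{t}\cD=\cH_{j}(t)$ for $t>0$. These solutions are distinct, and they take the same value $(\rho_{1},u_{1})$ at $t_{0}$. With $t_{0}$ as the new origin of time they are admissible, and they are continuous in $H^{1}\times H^{1}$ up to the initial time. The bound on $(\rho_{1}-\rho_{0},u_{1}-u_{0})$ follows from (\ref{limit}).

For a constant state we have $\cH_{j}\le\Pi(\bar\rho)+\frac32\eta'$, and (\ref{limit}) gives $\int\Pi(\rho)\ge\Pi(\bar\rho)-\eta'$. Hence $\|\n A(\rho)\|_{2}^{2}\le5\eta'$. Together with (\ref{limit}), this proves the last assertion.\fin

\noindent{\bf Proof of Theorem \ref{Trough}:} The first assertion is contained in Proposition \ref{Plimit}. The function $\rho^{2+\alpha}$ is a constant multiple of $A(\rho)^{2}$. If it belonged to $H^{1+s}(B)$, it would be continuous on $B$. Its infimum on every smaller ball is zero, so it would vanish on $B$. This is impossible, because $\rho(t)$ is positive and finite a.e.\fin

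\section{Appendix}
\subsection{Computation of the capillary term}

We have $A'(\rho)^{2}=\kappa(\rho)$ and $\rho A'(\rho)=mA$. Therefore $\n A\otimes\n A=\kappa(\rho)\n\rho\otimes\n\rho$, and
$$mA\D A=\rho A'(\rho)\big(A'(\rho)\D\rho+A''(\rho)|\n\rho|^{2}\big)=\rho\kappa(\rho)\D\rho+\tfrac12\rho\kappa'(\rho)|\n\rho|^{2}.$$
This turns (\ref{K0}) into (\ref{K1}). The mass equation reads $\p_{t}A+u\cdot\n A+mA\dv u=0$, so for smooth solutions
$$\int u\cdot\dv K\,dx=-\int\D A\,(mA\dv u+u\cdot\n A)\,dx=-\frac12\frac{d}{dt}\int|\n A|^{2}dx .$$
The energy equality follows.

\subsection{Local solutions in the energy space}

We prove Proposition \ref{Plocal}. For smooth data with positive density, (\ref{NSK}) has a local smooth solution. It can be continued as long as the density stays in a compact subset of $(0,\infty)$ and the Sobolev norms stay bounded. This is classical (see \cite{HL,DD,H2}), and it also follows from the estimates below by the usual linearization and iteration.

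\subsubsection*{1) A priori estimates}

Consider a smooth solution for which $A$ stays in a fixed compact subset of $(0,\infty)$, and let $U=(\n A,u)$. The energy equality bounds $\|U\|_{2}$. For a multi-index $\gamma$, the field $V=\p^{\gamma}U=(V_{1},V_{2})$ satisfies
$$\p_{t}V_{1}+mA\n\dv V_{2}=G_{1},\qquad\p_{t}V_{2}-\frac1\rho\cL V_{2}-\frac{mA}{\rho}\n\dv V_{1}=G_{2}.$$
Here $G=(G_{1},G_{2})$ is a sum of terms of the forms $\p^{\gamma}(f(A)U\n U)$, $\p^{\gamma}(f(A)U)$ and $[\p^{\gamma},f(A)]\n^{2}U$, with $f$ smooth. For a small constant $\eta_{0}>0$, let
$$\cN^{\gamma}=\int\big(|V_{1}|^{2}+\rho|V_{2}|^{2}+2\eta_{0}m\,V_{1}\cdot V_{2}\big)dx,\qquad\cN_{k}=1+\sum_{|\gamma|\le k}\cN^{\gamma}.$$
Then $\cN_{k}$ is comparable with $1+\|U\|_{H^{k}}^{2}$.

We differentiate $\cN^{\gamma}$ and integrate by parts. The two terms $\pm2\int mA\dv V_{1}\dv V_{2}$ cancel, and the viscosity controls $\|\n V_{2}\|_{2}^{2}$. The cross term produces $-2\eta_{0}m^{2}\int(A/\rho)(\dv V_{1})^{2}$, which controls $\|\n V_{1}\|_{2}^{2}$ because $V_{1}$ is a gradient. Its other contributions of top order are absorbed when $\eta_{0}$ is small. Since $|\p_{t}\rho|\le C(|U|^{2}+|\n U|)$, we get
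$$\frac{d}{dt}\cN^{\gamma}+c\|\n V\|_{2}^{2}\le C\int\Big(\big(|U|^{2}+|\n U|\big)|V|^{2}+|G||V|\Big)dx .$$
For $\gamma=0$ we have $|G|\le C|U|(1+|\n U|)$. For $|\gamma|=1$ we have
$$|G|\le C\big(|U||\n^{2}U|+|\n U|^{2}+|U|^{2}|\n U|+|U|^{2}+|\n U|\big),$$
and we use $\|f\|_{4}^{2}\le C\|f\|_{2}\|f\|_{H^{1}}$. For $|\gamma|\le k$ with $k\ge2$, Moser's product inequalities give
$$\|G\|_{2}\le C\big(1+\|U\|_{\infty}\big)\big(1+\|U\|_{H^{k+1}}\big)+C\|U\|_{\infty}^{2}\big(1+\|U\|_{H^{k}}\big).$$
After Young's inequality we obtain, respectively,
\begin{align}
\cN_{0}'+c\|U\|_{H^{1}}^{2}&\le C\big(1+\|U\|_{4}^{4}\big),\label{a0}\\
\cN_{1}'+c\|U\|_{H^{2}}^{2}&\le C\cN_{1}^{2},\label{a1}\\
\cN_{k}'+c\|U\|_{H^{k+1}}^{2}&\le C_{k}\big(1+\|U\|_{H^{2}}^{2}\big)\cN_{k}\qquad(k\ge2).\label{ak}
\end{align}

\subsubsection*{2) A uniform time of existence}

Let $A_{0}=A(\rho_{0})$ take its values in $[A_{-},A_{+}]\subset(0,\infty)$, and let $U_{0}=(\n A_{0},u_{0})$. We mollify $A_{0}$ and $u_{0}$ at scale $1/n$, and we denote the corresponding smooth solutions with a subscript $n$. Let $T_{n}$ be the supremum of the times up to which the solution exists and satisfies $A_{-}/2\le A_{n}\le2A_{+}$. We claim that for every sequence $t_{n}\to0$ with $t_{n}<T_{n}$, and along every subsequence,
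\begin{equation}\label{claim}
\sup_{t\le t_{n}}\Big(\|U_{n}(t)-U_{0}\|_{2}+t\|U_{n}(t)\|_{H^{1}}^{2}+\|A_{n}(t)-e^{t\D}A_{n}(0)\|_{\infty}\Big)+\int_{0}^{t_{n}}\|U_{n}\|_{H^{1}}^{2}dt\longrightarrow0 .
\end{equation}

Let $t_{n}'\le t_{n}$. The time derivatives of $\rho_{n}$ and $\rho_{n}u_{n}$ are bounded in $H^{-4}$. Hence $\rho_{n}(t_{n}')\to\rho_{0}$ in every $L^{p}$ with $p<\infty$, and $(\n A_{n},\sqrt{\rho_{n}}u_{n})(t_{n}')$ converges weakly in $L^{2}$ to $(\n A_{0},\sqrt{\rho_{0}}u_{0})$. The energy is nonincreasing, so the norms converge and the convergence is strong. This treats the first term of (\ref{claim}).

Next, for any smooth field $U^{\sharp}$,
$$\|U_{n}\|_{4}^{4}\le C\|U_{n}-U^{\sharp}\|_{2}^{2}\,\|U_{n}\|_{H^{1}}^{2}+C(U^{\sharp}).$$
We take $U^{\sharp}$ close to $U_{0}$ in $L^{2}$. For large $n$, (\ref{a0}) then gives
$$\frac c2\int_{0}^{t_{n}}\|U_{n}\|_{H^{1}}^{2}dt\le\cN_{0}(0)-\cN_{0}(t_{n})+Ct_{n}\longrightarrow0 .$$
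We multiply (\ref{a1}) by $t$ and apply Gronwall's lemma:
$$t\,\cN_{1}(t)\le\exp\Big(C\int_{0}^{t}\cN_{1}\Big)\int_{0}^{t}\cN_{1}\longrightarrow0 .$$
Finally we use $\|e^{t\D}\|_{L^{2}\to L^{\infty}}\le Ct^{-1/2}$ for $t\le1$:
\begin{align*}
\|A_{n}(t)-e^{t\D}A_{n}(0)\|_{\infty}&\le\|A_{n}(t)-e^{t\D}A_{n}(t)\|_{\infty}+\|e^{t\D}(A_{n}(t)-A_{n}(0))\|_{\infty}\\
&\le C\sqrt t\,\|\D A_{n}(t)\|_{2}+C\|\p_{t}A_{n}\|_{L^{2}(0,t;L^{2})}.
\end{align*}
The right-hand side tends to zero, because $\|\p_{t}A_{n}\|_{2}\le C\|U_{n}\|_{H^{1}}$. This proves (\ref{claim}).

It follows that there are $\tau>0$ and $n_{0}$ such that, for $n\ge n_{0}$, the left-hand side of (\ref{claim}) is at most $A_{-}/4$ when $t_{n}$ is replaced by any time smaller than $\min(T_{n},2\tau)$. By the maximum principle for the heat equation, $\frac34A_{-}\le A_{n}\le\frac54A_{+}$ on this interval. By (\ref{a1}), (\ref{ak}) and induction on $k$, all the Sobolev norms are bounded there away from $t=0$, uniformly in $n$. Hence $T_{n}\ge2\tau$.

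A subsequence therefore converges in $C^{\infty}_{loc}((0,\tau]\times\T)$ to a smooth solution. By (\ref{claim}) this solution attains its datum strongly in $H^{1}\times L^{2}$. Its energy equality, valid between positive times, thus extends to $t=0$.\fin

\end{document}
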